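# A note on the universal gauge algebra of Batalin-Vilkovisky theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all central extensions and all derivations of the Lie superalgebra of quantum gauge transformations in Batalin-Vilkovisky theory. The results hold for field spaces of dimension $n|n$ with $n\ge4$, and for a class of polynomial theories that may have infinitely many fields. The universal central extension consists of vector fields on field space, modulo hamiltonian fields and divergences of bivectors. It maps to the Sen-Zwiebach algebra of gauge parameters, and we find exactly when this map is an isomorphism. When it is, every Schwinger term is a two-point function. The description fails for $n=3$. A lattice scalar field is treated as an application.

## Introduction

In the covariant form of the Batalin-Vilkovisky (BV) formalism [1,2], a quantum theory is specified by an odd symplectic structure and a measure $\mu=d\mu\,e^{2S/\hbar}$ whose odd Laplacian $\Delta$ squares to zero. Sen and Zwiebach [3] showed that each function $\Lambda$ generates, through the hamiltonian $K=\Delta\Lambda$, a transformation preserving both structures. If $A$ is the algebra of functions, these generators form a Lie superalgebra $\mathfrak g=\Delta A$. The main result of [3] is that the parameters also form one. Up to a factor $\pm\hbar$, its bracket is

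$$\widehat{\mathfrak g}=A/\Delta A,\qquad [\Lambda,\Lambda']=\Delta\Lambda\,\Delta\Lambda' .\tag{1}$$

Thus $\widehat{\mathfrak g}$ is a central extension of $\mathfrak g$ by the cohomology $H(\Delta)$.

This leaves open whether (1) is one extension among many, or whether it accounts for every Schwinger term that $\mathfrak g$ admits. Later work related the classical version of (1) to a Poisson bracket on the stationary surface [4] and placed it among derived brackets [5]. BV correlation functions were shown to give Lie algebra cocycles [6], but to our knowledge no converse is known.

The closest classification theorems concern ordinary manifolds. Janssens and Vizman [7] found the universal central extension $\Omega^1/\delta\Omega^2$ of hamiltonian vector fields. Janssens, Ryvkin and Vizman [8] proved Roger's conjecture [9] that $\Omega^{n-2}/d\Omega^{n-3}$ is universal for exact divergence-free fields. For an antifield-independent measure, the latter algebra is the part of (1) quadratic in antifields. Neither theorem applies to $\mathfrak g$, and we shall see that the direct analog of Roger's conjecture is false for it in general. In the flat formal case, $\mathfrak g$ modulo constants is the algebra $SHO(n,n)$, whose derivations are known [10].

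Below we (i) construct a Lie superalgebra $\mathfrak u$ whose elements are classes of vector fields on field space, (ii) determine all derivations of $\mathfrak g$, (iii) prove that $\mathfrak u$ is the universal central extension of $\mathfrak g$, and (iv) compare $\mathfrak u$ with $\widehat{\mathfrak g}$ and compute $H^2(\mathfrak g)$. The definition of $\mathfrak u$ is modelled on [7]. As in [8], we work with potentials and show that cocycles are differential operators. An algebraic route to such statements, for Lie algebras of derivations, is due to Skryabin [11].

## The measure and its divergence

We treat two settings together. In both, $\hbar$ is a nonzero real number, $\Delta^2=0$, and $n\geq4$ unless stated otherwise.

*Smooth case.* Here $A=C^\infty(M)$, where $M$ is an odd symplectic supermanifold of dimension $n|n$. Its body $N$ is connected and oriented, with finite Betti numbers. We write $\mathcal V$ for the vector fields and $\operatorname{div}$ for the divergence with respect to $\mu$. The spaces $A$, $\mathcal V$ and $\mathfrak g\cong A/\ker\Delta$ carry their Fréchet topologies. Cocycles and derivations are continuous, and central extensions are locally convex with a continuous linear section.

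*Polynomial case.* Here $A=\mathbb R[x^i,\xi_i]$ has $n$ Darboux pairs, and $n$ may be infinite. The action $S$ is an even formal sum of monomials, with each variable occurring in finitely many of them. The module $\mathcal V$ consists of the polynomial vector fields with finitely many components, and $\operatorname{div}V=\operatorname{div}_{\rm flat}V+2V(S)/\hbar$. We assume $\operatorname{div}\mathcal V=A$, which says that there is no invariant integral over all fields and antifields. No continuity is required.

To avoid signs we allow coefficients in an auxiliary Grassmann algebra. Any homogeneous element or linear map can then be given either parity, and multilinear identities need checking for only one choice. We take $a,b,f,g,\Lambda$ to be even functions, $K$ odd, and $V,W$ even vector fields. Spans are understood componentwise in the Grassmann generators.

Let $X_f=[\Delta,f]-(\Delta f)$ be the hamiltonian vector field, so that $\operatorname{div}X_f=2\Delta f$, and put $(a,b)=X_ab$. We use the standard identities

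$$\Delta(ab)=a\Delta b+b\Delta a+(a,b),\qquad X_{aK}=aX_K-KX_a,\qquad X_a^2=-\tfrac12X_{(a,a)},\tag{2}$$

$$\operatorname{div}(aV)=a\operatorname{div}V+Va,\qquad \operatorname{div}[V,W]=V\operatorname{div}W-W\operatorname{div}V .\tag{3}$$

If $\Delta K=0$, then $X_K$ is divergence-free and commutes with $\Delta$. For any function $w$, and for $K,K'\in\mathfrak g$,

$$X_Kw=\Delta(Kw)+K\Delta w,\qquad [K,K']=X_KK'=\Delta(KK'),\qquad [X_K,X_{K'}]=X_{[K,K']}.\tag{4}$$

The first of these equations converts the bracket of [3] into (1).

The divergence of a bivector is

$$\partial(V\wedge W)=[V,W]+(\operatorname{div}V)W-(\operatorname{div}W)V .\tag{5}$$

By (3) it satisfies

$$\partial(aV\wedge W)=a\,\partial(V\wedge W)+(Va)W-(Wa)V,\tag{6}$$

so it is well defined on $\Lambda^2_A\mathcal V$. Its image $\mathcal B$ consists of divergence-free fields.

In the smooth case we need two published results.

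**(a)** By [2] (Theorem 3, Eq. (20) and Lemma 4), $M\cong\Pi T^*N$ and, up to a sign, $\mu=r^2\mu_0$ with $\mu_0$ independent of $\xi$. The Fourier transform of $ar$ in $\xi$ is an inhomogeneous form $\hat a$ on $N$. The map $a\mapsto\hat a$ is bijective and turns $\Delta$ into $d$, up to signs depending on the degree. In particular $s=\hat 1=s_n+s_{n-2}+\cdots$ is closed, and $s_n$ is a volume form. The Berezin integral $\int ab\,\mu$ is a signed sum of the integrals $\int_N\hat a_j\wedge\hat b_{n-j}$.

**(b)** Integral forms compute the de Rham cohomology of the body ([12], Corollary 6.14). In the top two degrees, integration over $\xi$ gives

$$A/\operatorname{div}\mathcal V\cong H^n(N),\qquad \ker(\operatorname{div})/\mathcal B\cong H^{n-1}(N).\tag{7}$$

Hence $\operatorname{div}\mathcal V=A$ when $N$ is noncompact. When $N$ is compact, $\operatorname{div}\mathcal V$ is the kernel of $\int\cdot\,\mu$. In that case the function $a_0$ with $\hat a_0=1$ obeys $\Delta a_0=0$ and $\int a_0\mu=\pm\int_Ns_n\neq0$. So in every case $A=\operatorname{div}\mathcal V+\ker\Delta$.

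We also need two spanning properties. First, *the fields $X_K$ with $K\in\mathfrak g$ generate the $A$-module $\mathcal V$.* By (2), $e^{-tf}X_{\Delta(e^{tf}a)}$ is cubic in $t$ with leading coefficient $-\frac12a(f,f)X_f$. Equivalently,

$$\sum_{j=0}^3\binom3j(-f)^{3-j}X_{\Delta(f^ja)}=-3a\,(f,f)X_f .\tag{8}$$

The polarization of $(f,f)X_f$ is $(f_1,f_2)X_{f_3}+\text{cyclic}$. If $f_1,f_2$ are conjugate coordinates and $f_3$ is any other coordinate, this gives $X_{f_3}$. Hence the fields $(f,f)X_f$ generate $\mathcal V$, and so do the $X_K$.

In the smooth case the polarized expression depends only on the $df_j$. We may therefore draw the $f_j$ from a finite set of functions whose differentials span every cotangent space. Finitely many $X_{K_\alpha}$ then span every tangent space. Splitting the resulting bundle surjection gives

$$V=\sum_\alpha b_\alpha(V)X_{K_\alpha},\tag{9}$$

with $b_\alpha$ linear and continuous.

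Second, *for $\gamma\neq\frac12$ the functions $a\Delta a+\gamma(a,a)$ span $A$.* The span contains $a\Delta b+b\Delta a+2\gamma(a,b)$. Setting $b=1$ shows that it contains $\Delta A$, and then (2) shows that it contains every $(a,b)$. Finally $a(f,f)=(fa,f)-\frac12(a,f^2)$, and the functions $(f,f)$ generate the unit ideal by nondegeneracy.

## Vector fields as gauge parameters

Let $X_A$ be the space of all hamiltonian fields, and define

$$\mathfrak u=\mathcal V/(\mathcal B+X_A),\qquad \pi(V)=\Delta\operatorname{div}V,\qquad [V,W]_{\mathfrak u}=[X_{\pi(V)},W].\tag{10}$$

The map $\pi:\mathfrak u\to\mathfrak g$ is well defined. It is onto because $A=\operatorname{div}\mathcal V+\ker\Delta$. Commutation with $X_K$ preserves $\mathcal B$ and $X_A$, and $\pi$ is equivariant by (3). So the bracket is well defined and obeys the Jacobi identity in Leibniz form. By (5), it equals $(\operatorname{div}W)X_{\pi(V)}$ modulo $\mathcal B$.

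It remains to check antisymmetry. For odd constants $\zeta,\zeta'$,

$$\partial(\zeta X_a\wedge\zeta'X_a)=-2\zeta\zeta'\bigl(X_a^2+2(\Delta a)X_a\bigr).$$

Together with (2), this gives

$$aX_{\Delta a}\equiv X_{\,a\Delta a+\frac14(a,a)}\pmod{\mathcal B}.\tag{11}$$

Taking $a=\operatorname{div}V$ shows that $[V,V]_{\mathfrak u}=0$. Thus $\mathfrak u$ is a Lie superalgebra and $Z=\ker\pi$ is central.

Polarizing (11) gives $bX_{\Delta a}=-aX_{\Delta b}$ in $\mathfrak u$. The class of $bX_K$ therefore depends only on $K$ and $\Delta b$, and

$$[V,W]_{\mathfrak u}=bX_K\qquad\text{whenever }\pi(V)=K,\ \ \pi(W)=\Delta b .\tag{12}$$

These classes span $\mathfrak u$, so $\mathfrak u$ and $\mathfrak g$ are perfect. By (3) and (4), the divergence is a homomorphism $\mathfrak u\to\widehat{\mathfrak g}$, with image $[\widehat{\mathfrak g},\widehat{\mathfrak g}]$.

## Cocycles of the gauge algebra

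Let $E$ be either $A$ or its dual $A^*$. Vector fields act on $A^*$ by $\langle Vw,b\rangle=-\langle w,\operatorname{div}(bV)\rangle$. This action obeys the Leibniz rule and $(aV)w=a(Vw)$. In the smooth case $A^*$ will mean the distributions, viewed as generalized functions by means of $\mu$. The rest of the paper depends on the following statement.

**(A)** *Every linear map $D:\mathfrak g\to E$ satisfying*

$$D[K,K']=X_KDK'-X_{K'}DK\tag{13}$$

*is the restriction of a unique operator $Y+\varepsilon$, where $Y:A\to E$ is a derivation and $\varepsilon\in E$. Moreover $V\varepsilon=0$ for all $V\in\mathcal V$.*

We begin with some remarks on symbols. Put $\operatorname{ad}_gF=Fg-gF$, and say that $F$ has order at most $\ell$ if $\operatorname{ad}_g^{\ell+1}F=0$ for all $g$. Such a map on $A$, or componentwise on $\mathcal V$, is a sum of partial derivatives with coefficients in $E$. Indeed, the coefficients can be chosen to match $F$ on polynomials of degree at most $\ell$, and the polarized condition then gives agreement on all polynomials. In the smooth case a cutoff function $g$ shows that $F$ is local, and polynomials are dense in each chart.

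In Darboux coordinates let $f_p=\sum(k_ix^i+\xi_i\theta_i)$, with momentum $p=(k,\theta)$. The symbol $\Psi(p)$ of $F$ is the coefficient of $t^\ell$ in $e^{-tf_p}F(e^{tf_p})$. The symbol of $\Delta$ is the odd quadratic form $\sigma(p)=\sum k_i\theta_i$, with polarization $\sigma(p,q)=(f_p,f_q)$. For infinite $n$, symbols are formal sums of monomials and momenta have finite support.

*If $\Psi$ has degree $\ell<n$ and $\sigma\Psi=0$, then $\Psi$ is a multiple of $\sigma$.* This is the exactness of the Koszul complex. For $\Gamma=\sum_{i\le\ell+1}\partial_{k_i}\partial_{\theta_i}$ we have

$$\Gamma\sigma+\sigma\Gamma=\ell+1+\sum_{i\le\ell+1}(k_i\partial_{k_i}-\theta_i\partial_{\theta_i}).$$

The right side commutes with $\sigma$ and is diagonal on monomials, with positive eigenvalues in degree $\ell$. Applying it to each eigencomponent of $\Psi$ proves the claim.

Induction on the order now gives a division property. *If $F\Delta=0$ and $F$ has order $\ell\le3$, then $F=D\Delta$ for a unique $D$ of order at most $\ell-2$. In particular, a first order operator that vanishes on $\mathfrak g$ is zero.* The local solutions glue because they are unique.

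To prove (A), put $F=D\Delta$. Then $F\Delta=0$, and (13) becomes

$$F(X_{\Delta a}b)=X_{\Delta a}F(b)-X_{\Delta b}F(a).\tag{14}$$

*Step 1: the map $G=F\circ\operatorname{div}$ has finite order.* The left side of (14) is $G(bX_{\Delta a})$. Fix $g$, adjoin a scalar indeterminate $y$, and put $h=g-y$. Let $\operatorname{ev}:E[y]\to E$ be the substitution $y\mapsto g$. It kills multiples of $h$.

The field $X_{\Delta a}$ is of third order in $a$, so $X_{\Delta(h^4a)}$ is divisible by $h$. Replacing $a,b$ by $h^4a,h^4b$ in (14) therefore gives

$$\operatorname{ev}G\bigl(h^4b\,X_{\Delta(h^4a)}\bigr)=0 .$$

By (8), applied with $a=h^4$, every $h^8V$ is a sum of arguments of this type. Hence $\operatorname{ad}_g^8G(V)=\operatorname{ev}G(h^8V)=0$.

*Step 2: $G=F'\circ\operatorname{div}$ for a differential operator $F'$.* Let $\Psi(p;V)$ be the symbol of $G$, which is $A$-linear in $V$. Since $G$ kills $\mathcal B$, Eq. (6) with $a=e^{tf_p}$ gives

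$$(Vf_p)\,\Psi(p;W)=(Wf_p)\,\Psi(p;V).$$

The choice $V=\partial_{x^1}$, $W=\partial_{x^2}$ shows that $\Psi(p;\partial_{x^1})=k_1\Phi(p)$ for some $\Phi$. It follows that $\Psi(p;W)=(Wf_p)\Phi(p)$ for all $W$. This is the symbol of an operator $F_1\circ\operatorname{div}$, which we subtract. Induction on the order produces $F'$. It is unique, because $k_1\Phi=0$ forces $\Phi=0$, and so it is globally defined.

Thus $F=F'$ on $\operatorname{div}\mathcal V$. This space contains $\Delta A$, so $F'\Delta=0$. If $\operatorname{div}\mathcal V=A$, then $F'=F$ satisfies (14). If $N$ is compact, $F'$ satisfies (14) whenever $a$ and $b$ have zero integral. For $F'$ the identity is local, and any function can be given zero integral by changing it away from a chosen point. So $F'$ satisfies (14) for all $a,b$.

*Step 3: $F'$ has order at most three.* Suppose that in some chart it has a nonzero symbol $\Psi$ of degree $\ell\ge4$. From $F'\Delta=0$ we get $\sigma\Psi=0$. By (4), the left side of (14) equals $F'(\Delta a\,\Delta b)$. Set $a=e^{tf_p}$ and $b=e^{tf_q}$, divide by $ab$, and take the coefficient of $t^{\ell+4}$:

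$$\sigma(p)\sigma(q)\Psi(p+q)=-\sigma(p)\sigma(p,q)\Psi(q)+\sigma(q)\sigma(p,q)\Psi(p).\tag{15}$$

The terms on the right have degrees $\ell+1$ and $3$ in $q$. The part of degree four in $q$ therefore reads $\sigma(p)\sigma(q)\partial_q^2\Psi(p)=0$, where $\partial_q$ is the derivative in the direction $q$. On the other hand, differentiating $\sigma\Psi=0$ twice gives

$$2\sigma(q)\Psi+2\sigma(p,q)\partial_q\Psi+\sigma(p)\partial_q^2\Psi=0 .$$

Multiplying by $\sigma(q)$, we find $\sigma(q)\,\sigma(p,q)\,\partial_q\Psi=0$.

By Koszul exactness in the variable $q$, the quadratic expression $\sigma(p,q)\partial_q\Psi$ is a multiple of $\sigma(q)$. It thus vanishes when $q$ has only even components, and also when $q$ has only odd ones. These two conditions give

$$\theta_i\,\partial_{k_i}\Psi=0\quad(\text{no sum}),\qquad k_j\partial_{\theta_i}\Psi=k_i\partial_{\theta_j}\Psi .\tag{16}$$

Applying $\partial_{\theta_i}$ to the second equation shows that $\partial_{\theta_i}\partial_{\theta_j}\Psi=0$. Hence $\Psi=\Psi_0(k)+\sum_j\theta_j\Psi_j(k)$. By the first equation, $\Psi_0$ is constant and $\Psi_j$ depends only on $k_j$. The second now reads $k_j\Psi_i(k_i)=k_i\Psi_j(k_j)$, so each $\Psi_j$ is linear. Then $\Psi$ has degree at most two, which is a contradiction.

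*Step 4: conclusion.* The division property gives $F'=(Y+\varepsilon)\Delta$. In the compact case $F$ and $F'$ both kill $a_0$, and $a_0$ spans a complement of $\operatorname{div}\mathcal V$. So $F=F'$ in all cases, and $D=Y+\varepsilon$ on $\mathfrak g$. We keep the name $D$ for this operator.

Eq. (13) can be rewritten as $[X_{K'},D]K=X_K(DK')$. Both sides are of first order in $K$, so the equation holds for all odd functions $K$. Taking $K$ constant gives $X_{K'}\varepsilon=0$. The $X_{K'}$ generate $\mathcal V$, and (A) is proved.

## Derivations

Suppose that $E$ consists of functions or generalized functions, so that $\varepsilon$ is a real constant $\kappa$. It can be nonzero only if $D$ is even. Suppose also that $\Delta DK=0$ for $K\in\mathfrak g$. Then $[Y,\Delta]$ has order at most two and kills $\mathfrak g$, so it equals $\lambda\Delta$ for some $\lambda\in E$. Using (4),

$$D[K,K']=\Delta Y(KK')+(\lambda+\kappa)[K,K']=X_KYK'-X_{K'}YK+(\lambda+\kappa)[K,K'].$$

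Eq. (13) gives the same expression with $2\kappa$ in place of $\lambda+\kappa$. Hence $(\lambda-\kappa)X_KK'=0$. This is of first order in $K'$, so it holds for all $K'$. Since the $X_K$ generate $\mathcal V$, we get $\lambda=\kappa$, that is,

$$[Y,\Delta]=\kappa\Delta .\tag{17}$$

Conversely, (17) implies $D\Delta a=\Delta(Ya+2\kappa a)$, and the same computation yields (13). Taking $E=A$, we have proved:

**(B)** *The derivations of $\mathfrak g$ are exactly the maps $Y+\kappa$, where $Y$ is a derivation of $A$ and $\kappa$ is a constant satisfying (17).*

## Central extensions

Let $c$ be a homogeneous 2-cocycle on $\mathfrak g$. It is antisymmetric and satisfies

$$c([K,K'],K'')=c(K,[K',K''])-c(K',[K,K'']).\tag{18}$$

Define $D:\mathfrak g\to A^*$ by $\langle DK,b\rangle=c(K,\Delta b)$. Then (18) is precisely (13), so $D=Y+\varepsilon$. We show that $\varepsilon=0$.

In the polynomial case $\varepsilon$ annihilates $\operatorname{div}\mathcal V=A$, so it vanishes. In the smooth case, continuity of $c$ confines the supports of all the $DK$ to one compact set. By local uniqueness, the coefficients of $D$ are supported in the same set. Since $\varepsilon=\kappa$ is constant, it vanishes if $N$ is noncompact.

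Now let $N$ be compact and $D$ even. We have $\int a\Delta b\,\mu=-\frac12\int(a,b)\mu$, so $\Delta$ is symmetric. As $\langle DK,\Delta b\rangle=0$, it follows that $\Delta DK=0$, and (17) holds. Put $I=\int a\Delta a\,\mu$ and $J=\int a\,Y\Delta a\,\mu$. Then (17) and integration by parts give

$$J=\int (Ya)\Delta a\,\mu+\kappa I,\qquad J+\int(Ya)\Delta a\,\mu=-\int(\operatorname{div}Y)\,a\Delta a\,\mu .$$

Since $c(\Delta a,\Delta a)=J+\kappa I$, we obtain

$$2c(\Delta a,\Delta a)=\int(3\kappa-\operatorname{div}Y)\,a\Delta a\,\mu .\tag{19}$$

The left side vanishes by antisymmetry, and the functions $a\Delta a$ span $A$. Hence $\operatorname{div}Y=3\kappa$.

There is a second way to compute this divergence. Eq. (17) implies $Y(a,b)-(Ya,b)-(a,Yb)=\kappa(a,b)$. On coordinates this reads $\partial_{x^i}(Yx^j)+\partial_{\xi_j}(Y\xi_i)=-\kappa\delta_i^j$. If $\rho$ is the coordinate density of $\mu$, taking the trace gives

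$$\operatorname{div}Y=\partial_{x^i}(Yx^i)-\partial_{\xi_i}(Y\xi_i)+Y\ln\rho=2\,\partial_{x^i}(Yx^i)+Y\ln\rho+n\kappa .$$

At $\xi=0$, the first two terms on the right are twice the divergence of the induced field on $N$, with respect to the volume form $s_n=\rho(x,0)^{1/2}d^nx$. They integrate to zero over $N$. Therefore $(n-3)\kappa=0$, and $\kappa=0$.

So $D=Y$ is a derivation. The map $df\mapsto X_f$ identifies one-forms with $\mathcal V$. Hence there is a linear functional $\chi$ on $\mathcal V$, continuous in the smooth case, with

$$c(K,\Delta b)=\chi(bX_K).\tag{20}$$

It is unique because the fields $bX_K$ span $\mathcal V$. By (6), the space $\mathcal B$ is spanned by the fields

$$bX_{[K,K']}+(X_Kb)X_{K'}-(X_{K'}b)X_K .$$

The vanishing of $\chi$ on these fields is exactly (18) with $K''=\Delta b$. Antisymmetry of $c$ and Eq. (11) then show that $\chi$ kills the hamiltonian field of each $a\Delta a+\frac14(a,a)$. These functions span $A$, so $\chi$ kills $X_A$ and descends to $\mathfrak u$. Conversely, by the same formulas, every functional on $\mathfrak u$ defines a cocycle through (20).

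The same holds for cocycles with values in a vector space $\mathfrak z$, taken Hausdorff and locally convex in the smooth case. Define $\chi$ by expanding $V$ in the $X_K$, using (9) in the smooth case. All the required identities can then be checked after applying linear functionals on $\mathfrak z$.

By (12), the map $V\mapsto(\pi(V),\chi(V))$ is a homomorphism from $\mathfrak u$ to the extension defined by $c$. It is the only one covering $\pi$, because $\mathfrak u$ is perfect. This proves the main result.

**(C)** *The map $\pi:\mathfrak u\to\mathfrak g$ is the universal central extension of $\mathfrak g$. Every 2-cocycle has the form (20) for exactly one functional $\chi$ on $\mathfrak u$.*

If $1\in\mathfrak g$, the gauge transformations themselves form $\mathfrak g/\mathbb R$. Cocycles on this quotient pull back to $\mathfrak g$, and $X_1=0$, so $\mathfrak u$ is universal for it as well.

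## Comparison with the algebra of gauge parameters

The cokernel of $\operatorname{div}:\mathfrak u\to\widehat{\mathfrak g}$ is $A/\operatorname{div}\mathcal V$. If $\operatorname{div}V=2\Delta f$, then $V-X_f$ is divergence-free. The kernel is therefore

$$R=\ker(\operatorname{div})/(\mathcal B+X_{\ker\Delta}).$$

Restricting to $Z=\ker\pi$ gives the exact sequence

$$0\to R\to Z\to H(\Delta)\to A/\operatorname{div}\mathcal V\to0 .\tag{21}$$

In the smooth case, (7) identifies $R$ with $H^{n-1}(N)$ modulo the classes of the fields $X_K$ with $\Delta K=0$. To find these classes, pair them with a closed, compactly supported one-form $\alpha$ on $N$. Put $\iota=\alpha_i\partial_{\xi_i}$. Since $\int\iota(Kr^2)\mu_0=0$, fact (a) gives

$$\int\alpha(X_K)\,\mu=\pm\int(\iota K)r^2\mu_0=\pm2\int(Kr)(\iota r)\mu_0=2\sum_j\pm\int_N\alpha\wedge\hat K_{n-1-j}\wedge s_j .$$

The components of $\hat K$ are arbitrary closed forms. By Poincaré duality, the classes of the $X_K$ fill out the subspace

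$$\mathcal J=\sum_j[s_j]\cup H^{n-1-j}(N)\subset H^{n-1}(N).$$

In particular $Z$ is finite dimensional. The space $\mathcal B+X_A$ is a continuous image of a Fréchet space and has finite codimension in the closed space $\ker(\Delta\operatorname{div})$. It is therefore closed, so $\mathfrak u$ is Fréchet and $\pi$ has a continuous linear section.

The coboundaries correspond to the functionals $\chi$ that vanish on $Z$. Hence $H^2(\mathfrak g)\cong Z^*$ in both settings, and (21) gives the following.

**(D)** *In the smooth case, with $\beta_j$ the Betti numbers of $N$,*

$$\dim H^2(\mathfrak g)=\sum_{j=0}^{n-1}\beta_j+\beta_{n-1}-\dim\mathcal J .\tag{22}$$

*The Sen-Zwiebach algebra $\widehat{\mathfrak g}$ is the universal central extension if and only if $N$ is noncompact and $\mathcal J=H^{n-1}(N)$. In the polynomial case it is universal if and only if $R=0$.*

For example, $\widehat{\mathfrak g}$ is universal for every smooth solution of the master equation on $\mathbb R^{n|n}$, $n\geq 4$. Whenever it is universal, $\chi=\varphi\circ\operatorname{div}$ with $\varphi\circ\Delta=0$. Eqs. (20) and (4) then give

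$$c(K,K')=\varphi(KK').\tag{23}$$

Every Schwinger term is thus a two-point function of the generators, taken in a functional that obeys the BV Ward identity.

## Example I: Scalar Field Theory on a Lattice

Place a field $\phi_i$ and an antifield $\phi_i^*$ at each site of $\mathbb Z^\nu$, and let

$$S=-\tfrac12\sum_{\langle ij\rangle}(\phi_i-\phi_j)^2-\sum_iU(\phi_i),\qquad \Delta=\sum_i\Bigl(\frac{\partial}{\partial\phi_i}+\frac1\hbar\frac{\partial S}{\partial\phi_i}\Bigr)\frac{\partial}{\partial\phi_i^*}.$$

Here $U$ is a polynomial of degree $m\ge3$.

Given $a$ and a divergence-free $V$, choose a site $j$ whose variables occur in neither. The field $W=\phi_j^*\,\partial/\partial\phi^*_j$ has divergence $-1$. Hence $a=-\operatorname{div}(aW)$ and $V=-\partial(W\wedge V)$. So the hypothesis of the polynomial case holds and $R=0$. The Sen-Zwiebach algebra is universal, with no continuity assumption, and $H^2(\mathfrak g)\cong H(\Delta)^*$.

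Give $\phi_i$ degree $1$ and $\phi_i^*$ degree $m-1$. The degree-preserving part of $\Delta$ is proportional to $\sum\phi_i^{m-1}\partial/\partial\phi_i^*$, and all other terms lower the degree. This leading part is the Koszul differential of a regular sequence, so $H(\Delta)$ lies in antifield number zero. Therefore $H^2(\mathfrak g)$ is exactly the space of linear functionals on $\mathbb R[\phi]$ solving the Schwinger-Dyson equations

$$\hbar\Bigl\langle\frac{\partial P}{\partial\phi_i}\Bigr\rangle+\Bigl\langle P\,\frac{\partial S}{\partial\phi_i}\Bigr\rangle=0\qquad\text{for all }i\text{ and all polynomials }P .$$

The cocycle attached to a solution is $\langle KK'\rangle$, evaluated at $\phi^*=0$. Two phases with different correlation functions give inequivalent central extensions of the same gauge algebra.

## Example II: Compact Field Spaces

Take $N=T^4$ with the flat measure $\mu_0$. The actions

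$$S=0,\qquad S=\xi_1\xi_2,\qquad S=\xi_1\xi_2+\xi_3\xi_4$$

all solve the quantum master equation. The corresponding constant forms $s_2$ have rank $0$, $2$ and $4$, and $\mathcal J$ has dimension $0$, $2$ and $4$. By (22), $H^2(\mathfrak g)$ has dimension $19$, $17$ and $15$. The three topological gauge algebras are therefore pairwise non-isomorphic.

In each case the two-point functions (23) account for only $15$ classes. For $S=0$, the four remaining ones are

$$c_i(K,\Delta b)=\int\frac{\partial K}{\partial\xi_i}\,b\,\mu_0 ,$$

which are analogs of Roger's cocycles on a Poisson algebra [7,9].

The bound $n\ge4$ cannot be lowered. Let $N$ be a closed oriented three-manifold and take $\mu=\mu_0$. The field $Y=\xi_i\partial_{\xi_i}$ satisfies (17) with $\kappa=-1$, and $\operatorname{div}Y=-3$. By (19), the expression

$$c(K,\Delta b)=\int(YK-K)\,b\,\mu_0$$

is antisymmetric, and hence depends on $b$ only through $\Delta b$. It is a cocycle because $Y-1$ satisfies (13). A first order operator is still determined by its values on $\mathfrak g$ when $n=3$, and this one has $\varepsilon\neq0$. So $c$ is not of the form (20), and (C) fails.

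Our arguments do not cover the classical gauge algebra, or the algebra of formal series in $\hbar$ and the string field that appears in [3]. In closed string field theory one would first have to choose a topology in which the symbol calculus above remains valid. The lattice example suggests that the parameter algebra is universal there too, but we have not proved this.
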